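\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\CD}{\mathcal C}

\title{The inverse Maxwell problem at one frequency for piecewise analytic birefringent media with unknown interfaces}
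\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniqueness in the inverse boundary value problem for the time-harmonic
Maxwell system with two independent anisotropic tensors. The permeability and
the complex permittivity are piecewise real analytic, and their surfaces of
discontinuity are unknown. Cauchy data at one frequency on one boundary patch
determine every medium that is biaxial off a set of zero area, up to a
bi-Lipschitz change of variables fixing the patch. Uniaxial and isotropic
pieces are allowed under a condition that excludes faces everywhere
perpendicular to an optic axis. An explicit analytic example shows that this
condition cannot be dropped. No condition is needed if two frequencies are
used, or if the permeability is known, in which case the permittivity is
determined exactly. The proof recovers the medium across one face from two
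Schur forms and the coupling between them, and then continues the Green
operator through the recovered region.
\end{abstract}

\section{Introduction}

Let \(\Omega\subset\R^3\) be a bounded domain and fix \(\omega>0\). A
time-harmonic electromagnetic field in \(\Omega\) satisfies
\begin{equation}
  \curl E=i\omega\mu H,\qquad \curl H=-i\omega\eps E.
  \label{eq:maxwell}
\end{equation}
The permittivity \(\eps\) and the permeability \(\mu\) are symmetric matrix
fields, and \(\omega\operatorname{Im}\eps\) is the conductivity. The inverse
problem is to find the medium \(m=(\eps,\mu)\) from the tangential components
of the fields on an open set \(\Gamma\subset\partial\Omega\).

An orientation-preserving bi-Lipschitz map \(\Phi\) acts on each of the two
tensors by
\begin{equation}
  \Phi_*A=\Bigl(\frac{D\Phi\,A\,D\Phi^T}{\det D\Phi}\Bigr)\circ\Phi^{-1}.
  \label{eq:gauge}
\end{equation}
If \(\Phi\) maps \(\overline\Omega\) onto itself and fixes \(\Gamma\)
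pointwise, then \(m\) and \(\Phi_*m\) give the same measurements. The natural
question is whether this is the only ambiguity.

In general it is not. Let \(\Omega\) be the unit ball, put \(r=|x|\), and let
\(f(r)=1+\delta(1-r^2)^3\) with \(\delta\ne0\) small. Set
\begin{equation}
  R=\Bigl(f^2+\frac{f'^2}{\omega^2}\Bigr)^{1/2},\qquad
  s=r+\frac1\omega\arctan\frac{f'}{\omega f},
  \label{eq:example-phase}
\end{equation}
and consider the medium
\begin{equation}
  \mu=f^{-2}I,\qquad
  \eps_{\mathrm{tan}}=f^2+\frac{ff''}{\omega^2},\qquad
  \eps_{\mathrm{rad}}=\frac{R^4s^2}{r^2\eps_{\mathrm{tan}}},
  \label{eq:example}
\end{equation}
where \(\eps_{\mathrm{tan}}\) and \(\eps_{\mathrm{rad}}\) are the tangential and
radial eigenvalues of \(\eps\). This medium is real analytic on the closed
ball. If \(\omega\) is not resonant for the vacuum \((I,I)\), the two media
have the same measurements at frequency \(\omega\) on the whole sphere; see
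Appendix \ref{app:example}. However, \(\eps\ne\mu\), while \eqref{eq:gauge}
preserves the relation \(\eps=\mu\).

The medium \eqref{eq:example} is uniaxial, with its axis perpendicular to the
spheres \(r=\mathrm{const}\). We show that, for piecewise analytic media,
uniqueness can fail only at surfaces aligned with the medium in this way. In
particular, one frequency determines a generic medium, together with its
interfaces, up to \eqref{eq:gauge}.

The inverse problem for \eqref{eq:maxwell} was formulated in \cite{SIC} and
solved for smooth isotropic media in \cite{OPS}. The anisotropic interior
results known to us concern \emph{scalar impedance}, which means that \(\eps\)
is a scalar function times \(\mu\). Kenig, Salo and Uhlmann \cite{KSU} recover
two scalar factors when both tensors lie in a known admissible conformal class.
Liu \cite{Liu} treats a single real-analytic metric with scalar parameters.
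Kurylev, Lassas and Somersalo \cite{KLS} solve the time-domain problem. Scalar
impedance rules out birefringence, and with it every anisotropic nonmagnetic
material. To our knowledge, interior uniqueness at a fixed frequency without
this assumption has been open, even for analytic coefficients and even when
\(\mu=I\).

For independent real tensors, the closest work is the boundary determination
of Holman and Torega \cite{HT}. They recover the two tangential metrics induced
by \(\eps\) and \(\mu\). Where these are not proportional, they also recover
the full boundary values in boundary normal coordinates. Theorem 5 of the arXiv
version of \cite{HT} further states that equality of the data and of the
boundary values implies equality of all normal derivatives. That statement
needs an additional hypothesis: in \eqref{eq:example} we have \(\eps=\mu=I\) on
the sphere, but \(\partial_r(\eps-\mu)\ne0\) there. We do not use it, and
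Theorem \ref{thm:face} below supplies such a hypothesis.

More is known for the conductivity equation. Piecewise analytic scalar
conductivities were studied in \cite{KV2}, analytic anisotropic ones in
\cite{LeeU,LasU,LTU}, and unknown homogeneous anisotropic layers in
\cite{ADGS}. A solution of the smooth anisotropic problem has been announced
in \cite{OAI}. These results involve one tensor, so they do not address the
position of one tensor relative to another.

Our proof adapts the scheme of C\^arstea \cite{Car} for piecewise polynomial
conductivities on known partitions. There, each face of a cell reveals the
conormal Schur form of the conductivity. Several such forms are compared to
remove the ambiguity that each leaves, and unique continuation carries the data
through the recovered cells to new faces. This inner extension goes back to
\cite{Ike}; see also \cite{CHN}.

For the Maxwell system a face reveals two Schur forms, one for each tensor.
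Each is invariant under its own change of variables, so three relative
parameters remain undetermined at every order of the Taylor expansion. The main
new step is to find them from the electric field induced by a magnetic boundary
layer. We compute this field explicitly, using oscillating solutions in the
spirit of \cite{KV1}. For the global step we continue the Green operator, in
place of the boundary map, so that the recovered region need not be regular.
Points are identified through Green solutions, as in \cite{LasU,LTU}.

\subsection{Assumptions and notation}

Throughout, \(\Omega\) is a bounded connected Lipschitz domain. A
\emph{medium} is a pair of bounded measurable symmetric matrix fields such that
\(\mu\) is real, \(\mu\) and \(\operatorname{Re}\eps\) are uniformly positive
definite, and \(\operatorname{Im}\eps\ge0\). The last inequality is not imposed
on local extensions of the coefficients, nor in Section \ref{sec:face}. Dot
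products and the pairing \(\langle u,v\rangle=\int u\cdot v\,dx\) are complex
bilinear, and \(A(y,z)=Ay\cdot z\). All charts and changes of variables
preserve orientation. For a ball \(B\) centered on \(\{x_3=0\}\), we put
\(B^\pm=B\cap\{\pm x_3>0\}\). \emph{Area} means two-dimensional Hausdorff
measure.

For a nonempty relatively open \(\Gamma\subset\partial\Omega\), the local
Cauchy data are
\begin{equation}
\begin{split}
  \CD^\omega_{m,\Gamma}=\bigl\{(\nu\times E|_{\partial\Omega},\,
  \nu\times H|_\Gamma):\ & E,H\in H(\curl,\Omega)\text{ solve }
  \eqref{eq:maxwell},\\
  &\supp(\nu\times E|_{\partial\Omega})\subset\Gamma\bigr\}.
\end{split}
\end{equation}
Away from resonances, this is the graph of the local admittance map. We allow
\(\omega\) to be resonant.

For \(u=(E,H)\), write
\begin{equation}
  L_mu=(\curl H+i\omega\eps E,\ \curl E-i\omega\mu H).
\end{equation}
Under a bi-Lipschitz map, fields pull back by \(\Phi^*E=D\Phi^T(E\circ\Phi)\),
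and sources push forward by duality:
\(\langle\Phi_*K,u\rangle=\langle K,\Phi^*u\rangle\). Then
\(\Phi_*L_m\Phi^*=L_{\Phi_*m}\). The matrix \(\adj A=(\det A)A^{-1}\)
transforms under \eqref{eq:gauge} as a covariant metric. We denote by
\(g=\adj\mu\) the Riemannian metric of the medium.

\begin{definition}
\label{def:pa}
A medium is piecewise analytic if there is a compact set
\(Z\subset\overline\Omega\) of zero area such that each point of
\(\overline\Omega\setminus Z\) is the center of a real-analytic coordinate ball
\(B\) of one of the following types:
\begin{enumerate}[label=(\roman*)]
  \item \(B\subset\Omega\), and on each \(B^\pm\) the medium agrees with a
  medium \(m^\pm\) that is analytic in \(B\);
  \item \(\Omega\cap B\) is one of the half-balls, and there the medium agrees
  with a medium that is analytic in \(B\).
\end{enumerate}
The points of \(\Omega\setminus Z\) near which \(m\) is not analytic form the
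interface of \(m\).
\end{definition}

In a ball of type (i), the interface is either empty or the whole disc
\(\{x_3=0\}\). It is therefore an analytic surface, closed in
\(\Omega\setminus Z\). The definition covers finite partitions into flat or
analytically curved polyhedra, with coefficients analytic near each closed
cell. In that case \(Z\) consists of the edges and vertices.

\subsection{Exceptional faces}

\begin{definition}
\label{def:axial}
A medium is axial at a point, for a conormal \(\nu\in\R^3\setminus\{0\}\), if
\begin{equation}
  \eps=\tau\mu+\tau'(\mu\nu)(\mu\nu)^T
  \qquad\text{for some }\tau,\tau'\in\CC
  \label{eq:axial}
\end{equation}
at that point. It is biaxial at the point if it is axial for no \(\nu\).

A face is one side of the disc \(\{x_3=0\}\) in a ball of Definition
\ref{def:pa}. The face is exceptional if the analytic medium on that side is
axial for \(dx_3\) at every point of the disc, but does not have scalar
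impedance throughout the half-ball.
\end{definition}

These notions do not depend on coordinates. Condition \eqref{eq:axial} is
analytic, so if it fails at one point of the disc, it fails on a dense open
subset. For real \(\eps\), the medium is biaxial exactly where
\(\mu^{-1}\eps\) has three distinct eigenvalues.

We call \(m\) \emph{biaxial off a set of zero area} if the points of
\(\overline\Omega\setminus Z\) where \(m\), or one of its one-sided limits, is
not biaxial form a set of zero area. This property is generic, because a
repeated eigenvalue of \(\mu^{-1}\operatorname{Re}\eps\) is a condition of
codimension two. For a finite partition as above, parametric transversality
shows that it holds after adding almost any small constant real symmetric
matrix to \(\eps\) in each cell.

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Let \(m_j=(\eps_j,\mu_j)\), \(j=1,2\), be piecewise analytic media in
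\(\Omega\), with sets \(Z_j\) and interfaces that may differ. Let
\(\Gamma\subset\partial\Omega\) be nonempty and relatively open, and suppose
that
\begin{equation}
  \CD^\omega_{m_1,\Gamma}=\CD^\omega_{m_2,\Gamma}
  \label{eq:data}
\end{equation}
for one \(\omega>0\). Assume at least one of the following:
\begin{enumerate}[label=(\alph*)]
  \item \(m_1\) is biaxial off a set of zero area;
  \item neither medium has an exceptional face on its interface, and
  \(\Gamma\setminus(Z_1\cup Z_2)\) contains a point at which \(m_1\) is not
  axial for the conormal of \(\partial\Omega\), or near which both media have
  scalar impedance;
  \item \(\mu_1=\mu_2\);
  \item \eqref{eq:data} also holds, with the same coefficients, at a second
  positive frequency.
\end{enumerate}
Then there is an orientation-preserving bi-Lipschitz homeomorphism \(\Phi\) of
\(\overline\Omega\) such that
\begin{equation}
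  \Phi|_\Gamma=\Id,\qquad \eps_2=\Phi_*\eps_1,\qquad \mu_2=\Phi_*\mu_1 .
\end{equation}
In case (c), one has \(\eps_1=\eps_2\) almost everywhere.
\end{theorem}

In case (a), the second medium is an arbitrary piecewise analytic one. Case (b)
allows isotropic, uniaxial and biaxial pieces in the same body. Case (c) shows
that one frequency determines the anisotropic permittivity and conductivity of
every piecewise analytic nonmagnetic body.

Example \eqref{eq:example} shows that the boundary condition in (b) cannot be
omitted. When extended by the vacuum to a larger ball, it shows the same for
the condition on interfaces. We do not claim that every exceptional face causes
nonuniqueness. For coefficients that are merely smooth, our local argument
gives only Taylor series at a face.

Section \ref{sec:face} contains the recovery across one face, and Section
\ref{sec:inner} the inner extension. Section \ref{sec:global} proves Theorem
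\ref{thm:main} and two corollaries for flat faces.

\section{Recovery across one face}
\label{sec:face}

In this section \(m_1,m_2\) are smooth media in a ball \(B\) centered at the
origin, \(D=B\cap\{x_3=0\}\), and \(L_j=L_{m_j}\). The measurements will enter
only through the following property.

\begin{definition}
\label{def:linked}
The two media are linked at frequency \(\omega\) if there is a constant \(C\)
such that, for all \(u=(E,H)\) and \(v=(E',H')\) in \(C_c^\infty(B)\), the
integral
\begin{equation}
  I(u,v)=\int_{B^+}(\eps_1-\eps_2)(E,E')-(\mu_1-\mu_2)(H,H')\,dx
\end{equation}
satisfies
\begin{equation}
  |I(u,v)|\le C\bigl(\|L_1u\|_{L^2}\|v\|_{H^1}
  +\|u\|_{H^1}\|L_2v\|_{L^2}\bigr).
  \label{eq:linked}
\end{equation}
All norms are taken over \(B^+\).
\end{definition}

\subsection{The Schur form and the decaying modes}

Let \(A\) be complex symmetric with positive definite real part. Write
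\begin{equation}
  A=\begin{pmatrix}A_T&c\beta\\ c\beta^T&c\end{pmatrix},\qquad
  S=S(A)=cA_T-c^2\beta\beta^T .
\end{equation}
The matrix \(S\) is the conormal Schur form of \cite{Car}. For \(y\in\CC^2\)
and \(n\in\CC\), let
\begin{equation}
  [y,n]=(y,\ n/c-\beta\cdot y)
\end{equation}
be the covector with tangential part \(y\) and normal flux \((A[y,n])_3=n\).
Then
\begin{equation}
  A([y,n],[y',n'])=\frac{nn'+S(y,y')}{c}.
  \label{eq:flux-form}
\end{equation}

For \(\xi\in\R^2\setminus\{0\}\), the quadratic polynomial
\(\lambda\mapsto A((\xi,\lambda),(\xi,\lambda))\) has no real root. Deforming
\(A\) to its real part shows that it has one root in each half-plane. The roots
are
\begin{equation}
  \lambda^\pm=-\beta\cdot\xi\pm iq/c,\qquad
  \pm\operatorname{Im}\lambda^\pm>0,\qquad q^2=S(\xi,\xi).
\end{equation}
The function \(q\) is smooth in \((A,\xi)\) and never vanishes. It is even in
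\(\xi\), since \(\lambda^+(-\xi)=-\lambda^-(\xi)\). Put
\(\eta=(\xi,\lambda^+)=[\xi,iq]\). A prime on \(\eta\), or on the covectors
\(\zeta\) and \(a\) introduced below, means evaluation at \(-\xi\).

\begin{lemma}
\label{lem:algebra}
Let \(A_1,A_2\) be two such matrices, and put
\(\sigma=\lambda_1^+(\xi)+\lambda_2^+(-\xi)\), so that
\(\operatorname{Im}\sigma>0\). Then
\begin{equation}
  (A_1-A_2)(\eta_1,\eta_2')=i\sigma(q_1-q_2),
  \label{eq:alg1}
\end{equation}
and
\begin{equation}
\begin{split}
  (A_1-A_2)([y,n]_1,[y',n']_2)
  ={}&\Bigl(\frac1{c_2}-\frac1{c_1}\Bigr)nn'
     -(\beta_2-\beta_1)\cdot(ny'+n'y)\\
    &+\frac{S_1(y,y')}{c_1}-\frac{S_2(y,y')}{c_2}.
\end{split}
\label{eq:alg2}
\end{equation}
\end{lemma}

\begin{proof}
We have \(\eta_1+\eta_2'=\sigma e_3\) and
\(A_1(\eta_1,\eta_1)=A_2(\eta_2',\eta_2')=0\). Hence
\(A_j(\eta_1,\eta_2')=i\sigma q_j\), which proves \eqref{eq:alg1}. For
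\eqref{eq:alg2}, combine \eqref{eq:flux-form} with
\[
  [y,n]_2-[y,n]_1=\bigl(n(1/c_2-1/c_1)-(\beta_2-\beta_1)\cdot y\bigr)e_3.
  \qedhere
\]
\end{proof}

A medium is in \emph{normal form} if \(g_{33}=1\) and \(g_{13}=g_{23}=0\), as
in boundary normal coordinates. Since \(\mu=(\det g)^{1/2}g^{-1}\), the
permeability is then a smooth function of its own Schur form:
\begin{equation}
  \mu=\diag\bigl((\det S)^{-1/2}S,\ (\det S)^{1/2}\bigr),\qquad S=S(\mu).
  \label{eq:normal-form}
\end{equation}

\subsection{Electric and magnetic boundary layers}

Write \(x=(x',x_3)\). Fix \(\xi\in\R^2\setminus\{0\}\) and a real
\(\chi\in C_c^\infty(D)\). Let \(\mathcal S\) be the space of smooth functions
of \((x',t)\), \(t\ge0\), that vanish for \(x'\notin\supp\chi\) and decrease
rapidly in \(t\) with all derivatives. On the amplitude \(w\) of
\(e^{i\xi\cdot x'/h}w(x',x_3/h)\), the operator \(h\nabla\) acts as
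\begin{equation}
  \nabla_h=\kappa+h(\partial_1,\partial_2,0),\qquad \kappa=(i\xi,\partial_t).
\end{equation}
We expand the coefficients in Taylor series in \(x_3=ht\), and look for formal
series \(E=\sum h^jE^{(j)}\), \(H=\sum h^jH^{(j)}\) with terms in
\(\mathcal S^3\) such that
\begin{equation}
\begin{aligned}
  \nabla_h\times E&=i\omega h\mu H, &\qquad \nabla_h\cdot(\eps E)&=0,\\
  \nabla_h\times H&=-i\omega h\eps E, & \nabla_h\cdot(\mu H)&=0 .
\end{aligned}
\label{eq:formal}
\end{equation}
In formulas for individual terms, the coefficients are evaluated at
\((x',0)\).

\begin{lemma}
\label{lem:layers}
For every smooth medium, \eqref{eq:formal} has a solution with each of the
leading terms
\begin{align}
  E^{(0)}&=\chi\,\eta_\eps e^{i\lambda^+_\eps t}, & H^{(0)}&=0
  &&\text{(electric layer)},\\
  E^{(0)}&=0, & H^{(0)}&=\chi\,\eta_\mu e^{i\lambda^+_\mu t}
  &&\text{(magnetic layer)}.
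\end{align}
Suppose that \(m_1,m_2\) are linked. If \((E,H)\) is a layer for \(m_1\) and
\(\xi\), and \((E',H')\) is a layer for \(m_2\) and \(-\xi\), then
\begin{equation}
  \int_D\int_0^\infty(\eps_1-\eps_2)(E,E')-(\mu_1-\mu_2)(H,H')\,dt\,dx'=0
  \label{eq:test}
\end{equation}
as a formal power series in \(h\).
\end{lemma}

\begin{proof}
Put \(v_0=(\xi,0)/(i|\xi|^2)\), so that \(\kappa\cdot v_0=1\). If
\(\kappa\cdot F=0\), then \(\kappa\times(F\times v_0)=F\). If
\(\kappa\times w=0\), then \(w=\kappa(v_0\cdot w)\). Moreover, for \(A=\eps\) or
\(A=\mu\),
\begin{equation}
  \kappa\cdot A\kappa=c\,(\partial_t-i\lambda^-)(\partial_t-i\lambda^+).
  \label{eq:factor}
\end{equation}
This operator maps \(\mathcal S\) onto \(\mathcal S\): invert the first factor
by integrating from infinity, and the second by integrating from zero. Thus
the system
\begin{equation}
  \kappa\times w=F,\qquad \kappa\cdot Aw=F_0
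  \label{eq:divcurl}
\end{equation}
has a solution in \(\mathcal S^3\) whenever \(F\in\mathcal S^3\),
\(F_0\in\mathcal S\) and \(\kappa\cdot F=0\).

The stated leading terms solve \eqref{eq:formal} modulo \(h\). Suppose that a
partial sum solves it modulo \(h^j\). Then
\[
  \nabla_h\cdot(\nabla_h\times E-i\omega h\mu H)
  =-i\omega h\,\nabla_h\cdot(\mu H)=O(h^{j+1}).
\]
Hence \(\kappa\cdot{}\) annihilates the coefficient of \(h^j\) in the error of
the first curl equation. The same holds for the second. We can therefore find
\(E^{(j)}\) and \(H^{(j)}\) from \eqref{eq:divcurl}.

Now truncate two layers after order \(N\), restore the oscillating factors, and
multiply by a cutoff in \(x_3\) that equals one near zero. Extend the resulting
fields \(u,v\) smoothly to \(B^-\) with compact support. On \(B^+\), their
\(H^1\) norms are \(O(h^{-1})\), and \(L_1u\) and \(L_2v\) are \(O(h^N)\). So
\(I(u,v)=O(h^{N-1})\). The oscillating factors cancel in \(I(u,v)\), and the
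expansion of \(h^{-1}I(u,v)\) agrees with the left side of \eqref{eq:test}
through order \(N\). Since \(N\) is arbitrary, \eqref{eq:test} follows.
\end{proof}

In a magnetic layer, the induced electric field \(E^{(1)}\) solves
\begin{equation}
  \kappa\times E^{(1)}=i\omega\mu H^{(0)},\qquad \kappa\cdot\eps E^{(1)}=0.
  \label{eq:induced-system}
\end{equation}
The construction above gives it as \(\chi\) times a field independent of
\(\chi\). We compute it at a point where \(\mu=I\). Take
\(\xi=(\cos\theta,\sin\theta)\) and denote \(d/d\theta\) by a dot. Then
\(H^{(0)}=\chi\zeta e^{-t}\), where \(\zeta=(\xi,i)\).

\begin{lemma}
\label{lem:induced}
At a point where \(\mu=I\), let \(c,\beta,q,\lambda^\pm,\eta\) and the brackets
refer to \(\eps\), and put
\begin{equation}
  \Delta=i-\lambda^-=\beta\cdot\xi+i(1+q/c),\qquad
  a=[\dot\xi,\ iq\dot\Delta/\Delta].
  \label{eq:gap}
\end{equation}
Then \(\operatorname{Im}\Delta>0\), and
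\(E^{(1)}-i\omega\chi\,a\,e^{-t}\) is a scalar function of \(t\) times
\(\eta\).
\end{lemma}

\begin{proof}
The inequality holds because \(\operatorname{Im}\lambda^-<0\). Since
\(i\zeta\times\dot\zeta=\zeta\), the first equation in
\eqref{eq:induced-system} gives
\(E^{(1)}=i\omega\chi(\dot\zeta e^{-t}+\kappa\phi)\) with \(\phi\) rapidly
decreasing. Write \(\kappa\phi=i\phi\eta+\psi e_3\), where
\(\psi=(\partial_t-i\lambda^+)\phi\). By \eqref{eq:factor}, the second equation
becomes
\[
  c(\partial_t-i\lambda^-)\psi=-i\eps(\zeta,\dot\zeta)e^{-t}.
\]
Its only decaying solution is \(\psi=-\eps(\zeta,\dot\zeta)e^{-t}/(c\Delta)\).
It remains to identify \(\dot\zeta-\eps(\zeta,\dot\zeta)e_3/(c\Delta)\) with
\(a\). Its tangential part is \(\dot\xi\). By \eqref{eq:flux-form},
\(\eps(\zeta,\dot\zeta)=c(i+\beta\cdot\xi)\beta\cdot\dot\xi+q\dot q/c\).
Its normal flux is therefore
\[
  c\beta\cdot\dot\xi-\frac{\eps(\zeta,\dot\zeta)}{\Delta}
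  =\frac{iq\beta\cdot\dot\xi-q\dot q/c}{\Delta}
  =\frac{iq\dot\Delta}{\Delta}.\qedhere
\]
\end{proof}

\subsection{The one-face recovery theorem}

\begin{theorem}
\label{thm:face}
Let \(m_1,m_2\) be smooth media in normal form that are linked at frequency
\(\omega\). Then \(S(\eps_1)=S(\eps_2)\) and \(S(\mu_1)=S(\mu_2)\) on \(D\).
Suppose in addition that one of the following holds:
\begin{enumerate}[label=(\roman*)]
  \item one of the media fails to be axial for \(dx_3\) on a dense subset of
  \(D\);
  \item both media have scalar impedance in \(B^+\);
  \item \(\mu_1=\mu_2\) in \(B^+\);
  \item the media are also linked at a second positive frequency.
\end{enumerate}
Then \(m_1-m_2\) vanishes to infinite order on \(D\). In particular,
\(m_1=m_2\) if both are analytic.
\end{theorem}

\begin{proof}
Linking is a symmetric relation, so in (i) we may assume that the medium in
question is \(m_1\). Suppose that \(m_1-m_2\) does not vanish to infinite order
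on \(D\). Let \(k\ge0\) be the least integer for which
\(\partial_3^k(m_1-m_2)\) is not identically zero on \(D\).

Each coefficient of \eqref{eq:test} used below has the form
\(\int\chi^2F\,dx'\), where \(F\) is continuous and independent of \(\chi\).
Its vanishing for all \(\chi\) gives \(F=0\) pointwise.

\emph{Step 1: Recover the two Schur forms.}
Insert two electric layers in \eqref{eq:test}. The magnetic term is
\(O(h^{k+2})\). Since \(\int_0^\infty t^ke^{i\sigma t}dt\ne0\), the coefficient
of \(h^k\) shows that \(x_3^{-k}(\eps_1-\eps_2)(\eta_1,\eta_2')\) vanishes at
\(x_3=0\). By \eqref{eq:alg1}, \(q_1-q_2=O(x_3^{k+1})\) for every \(\xi\).
Hence
\begin{equation}
  S(\eps_1)-S(\eps_2)=O(x_3^{k+1}).
  \label{eq:schur-eps}
\end{equation}
With two magnetic layers, the electric term is \(O(h^{k+2})\). The same
argument and \eqref{eq:normal-form} give \(\mu_1-\mu_2=O(x_3^{k+1})\). We may
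then repeat it with the coefficient of \(h^{k+1}\), and obtain
\(\mu_1-\mu_2=O(x_3^{k+2})\). This proves the first assertion. It also allows
us to write
\begin{equation}
  \eps_1-\eps_2=x_3^kP(x')+O(x_3^{k+1}),\qquad
  \mu_1-\mu_2=x_3^{k+2}Q(x')+O(x_3^{k+3}),
\end{equation}
where \(P\) is not identically zero.

In case (ii), \(\eps_j=\tau_j\mu_j\) with \(\operatorname{Re}\tau_j>0\), and
\(S(\eps_j)=\tau_j^2S(\mu_j)\). Then \eqref{eq:schur-eps} gives
\(\tau_1-\tau_2=O(x_3^{k+1})\). Thus \(P\equiv0\), a contradiction.

\emph{Step 2: Pair a magnetic layer with an electric one.}
Fix any point of \(D\) where \(P\ne0\). After a linear change of \(x'\), we
have \(\mu_1=\mu_2=I\) at this point. From now on \(c_j,\beta_j,\eta_j,a_j\)
and \(\Delta_j\) refer to \(\eps_j\). By \eqref{eq:schur-eps}, the two
permittivities have the same \(S\) and the same \(q\) at the point.

Let \(d_0\in\CC\) and \(d\in\CC^2\) be the coefficients of \(x_3^k\) in
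\(1/c_2-1/c_1\) and \(\beta_2-\beta_1\). Divide \eqref{eq:alg2} by \(x_3^k\),
let \(x_3\to0\), and use \eqref{eq:schur-eps}. The result is
\begin{equation}
  P([y,n]_1,[y',n']_2)=d_0\bigl(nn'-S(y,y')\bigr)-d\cdot(ny'+n'y).
  \label{eq:P}
\end{equation}
In particular, \((d_0,d)\ne0\) and \(P(\eta_1,\eta_2')=0\).

Insert a magnetic layer for \(m_1\) and an electric layer for \(m_2\) in
\eqref{eq:test}. The magnetic term is \(O(h^{k+3})\), so the coefficient of
\(h^{k+1}\) gives \(\int_0^\infty t^kP(E^{(1)},E'^{(0)})\,dt=0\). By Lemma
\ref{lem:induced} and \(P(\eta_1,\eta_2')=0\), this means that
\(P(a_1,\eta_2')=0\). On the other hand, \eqref{eq:P} gives
\begin{align*}
  P(a_1,\eta_2')
  &=d_0\Bigl(q\dot q-q^2\frac{\dot\Delta_1}{\Delta_1}\Bigr)
    +iq\,(d\cdot\xi)\frac{\dot\Delta_1}{\Delta_1}-iq\,d\cdot\dot\xi\\
  &=-iq\Delta_1\frac{d}{d\theta}\Bigl(\frac{d\cdot\xi+id_0q}{\Delta_1}\Bigr).
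\end{align*}
So \(d\cdot\xi+id_0q=\gamma\Delta_1\) on the unit circle, for a constant
\(\gamma\). The odd and even parts of this identity are
\begin{equation}
  d=\gamma\beta_1,\qquad d_0q=\gamma\rho,\qquad\text{where }\rho=1+q/c_1.
  \label{eq:gamma}
\end{equation}
Since \((d_0,d)\ne0\), we have \(\gamma\ne0\). The second equation reads
\((d_0-\gamma/c_1)q=\gamma\). Hence \(q\) and \(\rho\) are constant on the
circle, and \(S=q^2I\).

\emph{Step 3: Pair the two induced fields.}
Put \(\beta=\beta_1\) and \(b=\beta\cdot\xi\), so that \(\Delta_1=b+i\rho\). At
our point, \(\Delta_2=\Delta_1\) if \(k\ge1\), and
\(\Delta_2=(1+\gamma)\Delta_1\) if \(k=0\). In both cases
\(\dot\Delta_2/\Delta_2=\dot\Delta_1/\Delta_1\), and therefore
\[
  a_1=\Bigl[\dot\xi,\ \frac{iq\dot b}{b+i\rho}\Bigr]_1,\qquad
  a_2'=\Bigl[-\dot\xi,\ \frac{iq\dot b}{b-i\rho}\Bigr]_2 .
\]
The right side of \eqref{eq:P} is symmetric in \((y,n)\) and \((y',n')\). Step
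2 at \(-\xi\) thus gives \(P(\eta_1,a_2')=0\). From \eqref{eq:P},
\eqref{eq:gamma} and \(b^2+\dot b^2=\beta\cdot\beta\), we also obtain
\[
  P(a_1,a_2')
  =\gamma\rho q\Bigl(1-\frac{\dot b^2}{b^2+\rho^2}\Bigr)
   +\frac{2\gamma\rho q\,\dot b^2}{b^2+\rho^2}
  =\gamma\rho q\,\frac{\beta\cdot\beta+\rho^2}{b^2+\rho^2}.
\]
Now insert two magnetic layers in \eqref{eq:test}. The multiples of \(\eta_1\)
and \(\eta_2'\) in Lemma \ref{lem:induced} do not contribute, so the
coefficient of \(h^{k+2}\) gives
\[
  -\omega^2P(a_1,a_2')\int_0^\infty t^ke^{-2t}dt
  =Q(\zeta,\zeta')\int_0^\infty t^{k+2}e^{-2t}dt .
\]
Since \(Q(\zeta,\zeta')=-Q_T(\xi,\xi)-Q_{33}\), we arrive at
\begin{equation}
  \omega^2\gamma\rho q\,(\beta\cdot\beta+\rho^2)
  =\frac{(k+1)(k+2)}4\bigl(Q_T(\xi,\xi)+Q_{33}\bigr)(b^2+\rho^2).
  \label{eq:key}
\end{equation}

\emph{Step 4: Conclude by divisibility.}
We first show that the left side of \eqref{eq:key} is not zero. The number
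\(2i\rho=\Delta_1(\xi)+\Delta_1(-\xi)\) has positive imaginary part, so
\(\rho\ne0\). With \(z=e^{i\theta}\), write \(b=b_+z+b_-z^{-1}\), where
\(4b_+b_-=\beta\cdot\beta\). Since \(\operatorname{Im}\Delta_1>0\) on the
circle, the argument principle shows that
\[
  z\Delta_1=b_+z^2+i\rho z+b_-
\]
has exactly one zero in the unit disc, and that this zero is simple. The square
of the derivative at that zero is \(-\rho^2-\beta\cdot\beta\). Hence
\(\beta\cdot\beta+\rho^2\ne0\).

In case (iii) we have \(Q=0\), which contradicts \eqref{eq:key}. In case (iv),
\eqref{eq:key} holds for two values of \(\omega^2\), while all its other
quantities depend only on the media. This is again a contradiction.

Finally, \eqref{eq:key} is an identity between Laurent polynomials in \(z\).
Its left side is a nonzero constant, and its right side is divisible by
\(b+i\rho\). So \(b+i\rho\) is a monomial. As \(\rho\ne0\), this forces
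\(\beta=0\). Thus \(\mu_1=I\) and \(\eps_1=\diag(q^2/c_1,q^2/c_1,c_1)\) at our
point. It follows that \(m_1\) is axial for \(dx_3\) on the nonempty open set
\(\{P\ne0\}\), which contradicts (i).
\end{proof}

\section{Inner extension of the Green operator}
\label{sec:inner}

Let \(m_1,m_2\) be piecewise analytic and satisfy \eqref{eq:data}. We show
that they are linked at every face that can be reached through a region where
they have already been identified.

\subsection{Unique continuation and an absorbing cap}

Choose a point of \(\Gamma\setminus(Z_1\cup Z_2)\), and analytic coordinates
centered there in which \(\Omega=\{x_3>0\}\). For small \(r_0\), set
\begin{equation}
  W=\{|x'|^2-r_0^2<x_3<0\},\qquad
  \Gamma_0=\{|x'|<r_0,\ x_3=0\}\Subset\Gamma,
\end{equation}
and let \(\Ot=\Omega\cup\Gamma_0\cup W\). Extend both media to the cap \(W\) by
\(\eps=(1+i)I\) and \(\mu=I\), and add the rim of \(\Gamma_0\) to \(Z_1\) and
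\(Z_2\). Then \(\Ot\) is a Lipschitz domain, and the extended media are
piecewise analytic. Fix also a ball \(W_0\Subset W\).

We will use the fact that a relatively closed set of zero area does not
disconnect a connected open subset of \(\R^3\). The next lemma follows the
argument given for conductivities in \cite{Car}.

\begin{lemma}
\label{lem:ucp}
Let \(O\subset\Ot\) be open and connected. If \(u\in L^2_{\mathrm{loc}}(O)\)
solves \(L_ju=0\) and vanishes on a nonempty open set, then \(u=0\) in \(O\).
\end{lemma}

\begin{proof}
Where the coefficients are analytic, \(E\) solves
\[
  \curl\mu^{-1}\curl E-\nabla\diver(\eps E)-\omega^2\eps E=0.
\]
This system is elliptic. Indeed, suppose that its symbol at a real
\(\xi\ne0\) annihilates \(w\). The product with \(\xi\) gives
\(\eps(\xi,w)=0\). The product with \(\overline w\) then gives
\(\xi\times w=0\), and hence \(w=0\). By analytic regularity for elliptic
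systems \cite{MN}, both \(E\) and \(H\) are analytic there.

Consider a ball \(B\subset O\) of type (i) in Definition \ref{def:pa}. If \(u\)
vanishes on an open subset of \(B\), it vanishes on one half-ball. It then
solves, in all of \(B\), the system with the analytic coefficients of the other
half. So it is analytic in \(B\), and vanishes there. Since \(O\setminus Z_j\)
is connected, the lemma follows.
\end{proof}

Let \(X=H_0(\curl,\Ot)\times H(\curl,\Ot)\). For any medium on a bounded
Lipschitz domain, \(L_m:X\to L^2\) is Fredholm of index zero. This is the
standard consequence of the Maxwell compactness theorem \cite{Web}; see
\cite[Chapter 4]{Monk}. If \(u\in X\) and \(L_ju=0\), the energy identity gives
\(\int(\operatorname{Im}\eps_j)(E,\overline E)\,dx=0\). Thus \(u=0\) in \(W\),
and \(u=0\) everywhere by Lemma \ref{lem:ucp}. Hence \(L_j\) has a bounded
inverse \(G_j:L^2(\Ot)\to X\). Integration by parts shows that
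\begin{equation}
  \langle G_jJ,K\rangle=\langle J,G_jK\rangle .
  \label{eq:symmetry}
\end{equation}
Sources defined on a subset of \(\Ot\) are always extended by zero.

\begin{lemma}
\label{lem:cap}
For every \(J\in L^2(W)\), we have \(G_1J=G_2J\) in \(W\).
\end{lemma}

\begin{proof}
The field \(u_1=(G_1J)|_\Omega\) solves \eqref{eq:maxwell} for \(m_1\), and its
tangential electric trace is supported in \(\overline{\Gamma_0}\). By
\eqref{eq:data}, there is a solution \(u_2\) for \(m_2\) with the same Cauchy
data. The electric trace of \(u_2-u_1\) vanishes on \(\partial\Omega\), and its
magnetic trace vanishes on \(\Gamma\). Its extension by zero therefore belongs
to \(X\). Adding this extension to \(G_1J\) gives a solution in \(X\) of
\(L_2u=J\), which must be \(G_2J\).
\end{proof}

\subsection{Continuation through a recovered region}

A \emph{match} is a pair \((U,F)\), where \(U\) is open and connected,
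\(W\subset U\subset\Ot\), and \(F:U\to\Ot\) is an injective, locally
bi-Lipschitz map with \(F|_W=\Id\) and \(F_*m_1=m_2\) on \(F(U)\). Such a map
carries \(g_1\) to \(g_2\) almost everywhere. Hence \(DF\) and \((DF)^{-1}\)
are bounded by a constant that depends only on the media. No regularity of
\(\partial U\) is assumed.

\begin{proposition}
\label{prop:inner}
Let \((U,F)\) be a match. Then
\begin{equation}
  F^*G_2F_*K=G_1K\quad\text{in }U,\qquad K\in L^2(U).
  \label{eq:green}
\end{equation}
Let \(\alpha_1,\alpha_2:B\to\Ot\) be bi-Lipschitz charts such that
\(\alpha_1(B^-)\subset U\) and \(F\circ\alpha_1=\alpha_2\) on \(B^-\). Then
\(m_1\) and \(m_2\), written in these charts, satisfy \eqref{eq:linked}.
\end{proposition}

\begin{proof}
The field \(w=F^*G_2F_*K-G_1K\) solves \(L_1w=0\) in \(U\). If
\(K\in L^2(W)\), it vanishes in \(W\) by Lemma \ref{lem:cap}, and hence in
\(U\) by Lemma \ref{lem:ucp}. For general \(K\) and any \(J\in L^2(W)\), this
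special case and \eqref{eq:symmetry} give
\[
  \langle J,w\rangle=\langle F^*G_2J-G_1J,K\rangle=0 .
\]
So \(w\) again vanishes in \(W\), and therefore in \(U\).

For the second assertion, express \(L_j\) and \(G_j\) in the chart
\(\alpha_j\). The two media then agree in \(B^-\). Estimate \eqref{eq:linked}
involves only the restrictions of \(u\) and \(v\) to \(B^+\), so we replace
these fields in \(B^-\) by their even reflections. They remain compactly
supported and belong to \(H^1(B)\). Write
\[
  L_1u=J_-+J_+,\qquad L_2v=K_-+K_+,
\]
where \(J_\pm,K_\pm\in L^2(B^\pm)\). Then \(u=G_1(J_-+J_+)\) and
\(v=G_2(K_-+K_+)\). By \eqref{eq:green} and \eqref{eq:symmetry},
\(\langle J_-,G_2K_-\rangle=\langle G_1J_-,K_-\rangle\). Integration by parts
in \(B\) now gives
\begin{align*}
  i\omega I(u,v)&=\langle L_1u,v\rangle-\langle u,L_2v\rangle\\
  &=\langle J_+,v\rangle-\langle u,K_+\rangle
    +\langle J_-,G_2K_+\rangle-\langle G_1J_+,K_-\rangle .
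\end{align*}
The operators \(G_j\) are bounded on \(L^2\), and
\(\|J_-\|_{L^2}\le C\|u\|_{H^1(B^+)}\) and
\(\|K_-\|_{L^2}\le C\|v\|_{H^1(B^+)}\). This proves \eqref{eq:linked}.
\end{proof}

The definition of a match does not involve \(\omega\). The proposition
therefore applies at every frequency at which \eqref{eq:data} holds.

\subsection{Gluing local identifications}

Call a bi-Lipschitz map \(\Psi\) between open subsets of \(\Ot\)
\emph{compatible} if it carries \(m_1\) to \(m_2\) and satisfies
\(\Psi^*G_2J=G_1J\) on its domain for every \(J\in L^2(W_0)\).

\begin{lemma}
\label{lem:glue}
If \(\Psi\) and \(\Psi'\) are compatible, then \(\Psi(p)=\Psi'(p')\) if and
only if \(p=p'\).
\end{lemma}

\begin{proof}
Suppose that \(\Psi(p)\ne\Psi'(p)\). Choose disjoint closed balls
\(B_1,B_2\subset\Ot\) centered at these two points. Take them so small that
\(W_0\setminus(B_1\cup B_2)\) contains a closed ball \(B_0\). Let \(K\in L^2\)
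be supported so near \(p\) that \(\Psi_*K\) and \(\Psi'_*K\) are supported in
the concentric balls of half the radii. Put \(w=G_2(\Psi_*K-\Psi'_*K)\).

Compatibility and \eqref{eq:symmetry} give \(\langle J,w\rangle=0\) for all
\(J\in L^2(W_0)\). By Lemma \ref{lem:ucp}, \(w\) vanishes outside the two
smaller balls. Consequently \(G_2\Psi_*K=\mathbf 1_{B_1}w\).

Let \(u_0\ne0\) be a complex plane wave for the constant medium in \(W\), and
take \(J=\mathbf 1_{B_0}\overline{u_0}\). Then
\(\langle G_2J,\Psi_*K\rangle=\langle J,\mathbf 1_{B_1}w\rangle=0\) for every
\(K\) as above. Thus \(G_2J\) vanishes near \(\Psi(p)\), and hence everywhere
outside \(B_0\). Integration by parts in \(W\) gives
\[
  \int_{B_0}|u_0|^2dx=\langle L_2G_2J,u_0\rangle
  =\langle G_2J,L_2u_0\rangle=0,
\]
a contradiction. For the other implication, exchange the media and apply the
same argument to the inverse maps.
\end{proof}

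\section{Proof of the main theorem}
\label{sec:global}

In a ball of Definition \ref{def:pa}, introduce boundary normal coordinates for
\(g^+\) on the upper side and for \(g^-\) on the lower side, with the same
coordinates on the disc. Together they form a bi-Lipschitz chart, which we call
a \emph{normal chart}. After shrinking it, the medium on each half-ball is the
restriction of a medium \(m^\pm\) that is analytic and in normal form in the
whole ball. At a boundary point only one side is present. The rotation
\((x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)\) exchanges the sides.

\subsection{Known permeability}

\begin{proof}[Proof of Theorem \ref{thm:main} in case (c)]
Take the largest open subset of \(\Ot\) on which \(\eps_1=\eps_2\) almost
everywhere, and let \(U\) be its component containing \(W\). Then \((U,\Id)\)
is a match.

Let \(T\) be the set of points where the two interfaces meet but have
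different germs. It has zero area, because a nonzero analytic function on a
disc vanishes only on a null set. So \(Z=Z_1\cup Z_2\cup T\) has zero area. Its
intersection with \(\Ot\) is relatively closed, and \(\Ot\setminus Z\) is
connected.

Suppose that \(p\in\partial U\cap(\Ot\setminus Z)\). Near \(p\) there is a
single analytic surface through \(p\) that contains both interfaces. The set
\(U\) meets one side of it, and contains that side by analyticity. Since
\(\mu_1=\mu_2\), the media have a common normal chart at \(p\). Proposition
\ref{prop:inner} and Theorem \ref{thm:face}(iii) show that they agree on the
other side as well. Thus \(p\in U\), a contradiction. It follows that
\(U\supset\Ot\setminus Z\).
\end{proof}

\subsection{The maximal match}

Assume now (a), (b) or (d). In case (b), attach the cap at the boundary point
named in the hypothesis.

By Lemma \ref{lem:glue}, all compatible maps are restrictions of one injective
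map. By Lemma \ref{lem:cap}, this map is the identity on \(W\). Let \(U\) be
the component of its domain that contains \(W\), and let \(F\) be its
restriction to \(U\). Then \((U,F)\) is a match, with the following maximality
property.
\begin{itemize}
  \item[(M)] Let \(\Psi\) be a bi-Lipschitz map between connected open subsets
  of \(\Ot\setminus\overline{W_0}\) that carries \(m_1\) to \(m_2\). If
  \(\Psi=F\) on a nonempty open set, then \(\Psi\) is a restriction of \(F\).
\end{itemize}
Indeed, Lemma \ref{lem:ucp}, applied to \(\Psi^*G_2J-G_1J\), shows that
\(\Psi\) is compatible.

At a point of \(\Gamma_0\), take normal charts \(\alpha_1,\alpha_2\) for the
two media that agree on the side of \(W\). By Proposition \ref{prop:inner},
the media on the other side are linked. Each of (a), (b) and (d) provides one
of the alternatives in Theorem \ref{thm:face}. Thus
\(\alpha_2\circ\alpha_1^{-1}\) carries \(m_1\) to \(m_2\). By (M), we have
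\(\Gamma_0\subset U\) and \(F=\Id\) on \(\Gamma_0\), and \(F\) is analytic up
to \(\Gamma_0\) from each side.

\begin{lemma}
\label{lem:closed}
Let \(x_n\in U\), and suppose that \(x_n\to p_1\in\Ot\setminus Z_1\) and
\(F(x_n)\to p_2\notin Z_2\). Then \(p_1\in U\). The same statement holds for
\((F(U),F^{-1})\), with the media exchanged.
\end{lemma}

\begin{proof}
If \(p_1\in\overline W\), then \(p_1\in W\cup\Gamma_0\subset U\). If
\(p_2\in W\cup\Gamma_0\), continuity of \(F^{-1}\) gives \(p_1=p_2\in U\). If
\(p_2\) lies on the curved part of \(\partial W\), then \(F(x_n)\in W\) for
large \(n\). This gives \(p_1=p_2\in\partial\Ot\), which is excluded. We may
therefore work in normal charts at \(p_1\) and \(p_2\) that avoid
\(\overline W\).

\emph{Step 1: Continue one analytic branch of \(F\).}
In the \(j\)th chart, let \(\Sigma_j\) be the disc \(\{x_3=0\}\) if
\(m_j^+\ne m_j^-\) or \(p_j\in\partial\Ot\). Otherwise let \(\Sigma_j\) be
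empty. Perturb the points \(x_n\), pass to a subsequence, and rotate the charts
if necessary. We may then assume that \(x_n\) lies strictly below \(\Sigma_1\)
and that \(F(x_n)\) lies strictly below \(\Sigma_2\), whenever these discs are
present.

Near \(x_n\), the map \(F\) carries \(g_1^-\) to \(g_2^-\) almost everywhere,
so it preserves distances locally. By the Myers--Steenrod theorem \cite{MS}, it
is a smooth isometry there. It thus agrees near \(x_n\) with
\[
  \Psi=\exp^{g_2^-}_{F(x_n)}\circ\,DF(x_n)\circ
  \bigl(\exp^{g_1^-}_{x_n}\bigr)^{-1}.
\]
There is a ball \(B\) centered at \(p_1\) on which, for all large \(n\), this
formula defines an analytic diffeomorphism into the second chart. Its
bi-Lipschitz constants do not depend on \(n\). We can therefore fix \(n\) with
\(x_n\in B\) and \(p_2\in\Psi(B)\). By analyticity, \(\Psi_*m_1^-=m_2^-\) on
\(\Psi(B)\).

Put \(\Sigma_1'=\Sigma_1\cap B\) and \(\Sigma_2'=\Psi^{-1}(\Sigma_2)\). Let
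\(V\) be the component of \(B\setminus(\Sigma_1'\cup\Sigma_2')\) that contains
\(x_n\). By (M), \(V\subset U\) and \(F=\Psi\) on \(V\). If both surfaces are
empty, we are done.

Otherwise, let \(T\) be the set where \(\Sigma_1'\) and \(\Sigma_2'\) meet with
different germs. It is closed in \(B\) and has zero area. So \(B\setminus T\)
is connected and strictly larger than \(V\), and it contains a boundary point
\(z\) of \(V\). Near \(z\), the set \(\Sigma_1'\cup\Sigma_2'\) is a single
analytic surface, and \(V\) occupies its lower side.

\emph{Step 2: Exclude the outer boundary.}
Suppose that \(z\in\Sigma_2'\) and \(p_2\in\partial\Ot\). Choose
\(u=(0,H)\in X\), where \(H\) is smooth, is supported very near \(\Psi(z)\),
and has a nonzero tangential trace on \(\partial\Ot\). Define \(K\in L^2(V)\)
by \(F_*K=L_2u\). By \eqref{eq:green}, \(G_1K=F^*u\) in \(U\).

The field \(G_1K-\mathbf 1_V\Psi^*u\) therefore vanishes in \(W\). It solves
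the homogeneous system for \(m_1\) outside a small closed disc in
\(\Sigma_2'\). The complement of this disc in \(\Ot\) is connected, so Lemma
\ref{lem:ucp} gives \(G_1K=\mathbf 1_V\Psi^*u\) almost everywhere. But the
tangential magnetic component of the right side jumps across \(\Sigma_2'\).
This contradicts \(G_1K\in X\). Hence, in all cases, \(\Psi(z)\in\Ot\).

\emph{Step 3: Cross the surface at \(z\).}
Suppose that \(z\) lies on \(\Sigma_j'\) for only one \(j\). Near \(z\), use
the \(j\)th chart for \(m_j\), and transport it by \(\Psi\) or \(\Psi^{-1}\) to
obtain a chart for the other medium. In these coordinates the other medium
equals \(m_j^-\) on both sides. By Proposition \ref{prop:inner}, \(m_j^+\) and
\(m_j^-\) are linked.

Theorem \ref{thm:face} applies to this pair. In case (a), one member of the
pair represents \(m_1\) on the upper side, so (i) holds. In case (b), neither
member has an exceptional face on the disc, so (i) or (ii) holds. In case (d),
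we have (iv). We conclude that \(m_j^+=m_j^-\), contrary to the definition of
\(\Sigma_j\).

Hence \(\Sigma_1'=\Sigma_2'\) near \(z\), and \(p_2\in\Ot\) by Step 2. Near
\(z\), the isometry \(\Psi\) maps the first disc into the second and preserves
the sides. Both metrics are in normal form, so
\(\Psi(x)=(\psi(x'),x_3)\) near \(z\). By analyticity this holds throughout
\(B\). In particular, \((\Psi^{-1})_*m_2^+\) is in normal form.

By Proposition \ref{prop:inner}, this medium is linked with \(m_1^+\) near
\(z\). Theorem \ref{thm:face} applies for the same reasons as before. It gives
\(\Psi_*m_1^+=m_2^+\) near \(\Psi(z)\), and hence on \(\Psi(B)\). So \(\Psi\)
carries \(m_1\) to \(m_2\) on all of \(B\), and (M) gives \(p_1\in U\).

Proposition \ref{prop:inner}, Theorem \ref{thm:face} and the construction of
\(F\) are symmetric in the two media. The same proof therefore applies to
\(F^{-1}\).
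\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases (a), (b) and (d)]
We first extend \(F\) across the sets \(Z_j\). They are compact and have zero
area. Given \(\delta>0\), cover each of them by finitely many balls whose
squared radii have a sufficiently small sum. This gives Lipschitz functions
\(\chi_j:\R^3\to[0,1]\) that vanish near \(Z_j\), equal one outside its
\(\delta\)-neighborhood, and satisfy \(\int|\nabla\chi_j|\,dx<\delta\). Put
\[
  \phi_\delta=\chi_1\,(\chi_2\circ F)\ \text{ in }U,\qquad
  \phi_\delta=0\ \text{ in }\Ot\setminus U .
\]
By Lemma \ref{lem:closed} and compactness, \(\phi_\delta\) vanishes near each
point of \(\Ot\setminus U\). So \(\phi_\delta\) and \(\phi_\delta F\) are
locally Lipschitz in \(\Ot\). Since \(F\) is injective and \((DF)^{\pm1}\) are
bounded, a change of variables gives
\(\int|\nabla\phi_\delta|\,dx\le C\delta\).

As \(\delta\to0\), we have \(\phi_\delta\to\mathbf 1_U\) almost everywhere.
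Thus \(\nabla\mathbf 1_U=0\) in \(\Ot\), and \(U\) has full measure. Likewise,
\(\phi_\delta F\to F\) and \(D(\phi_\delta F)\to DF\) in \(L^1\), so
\(F\in W^{1,\infty}(\Ot)\). Since \(\Ot\) is a Lipschitz domain, \(F\) extends
to a Lipschitz map of its closure. The same holds for \(F^{-1}\), and by
density the two extensions are inverse to each other. They fix \(\overline W\)
pointwise. The restriction \(\Phi\) of the extended map to \(\overline\Omega\)
is therefore a bi-Lipschitz homeomorphism of \(\overline\Omega\), with
\(\Phi_*m_1=m_2\) and \(\Phi|_{\Gamma_0}=\Id\).

It remains to show that \(\Phi\) fixes all of \(\Gamma\). Let
\(p\in\Gamma\setminus Z_1\), and let \(N\Subset\Gamma\) be a neighborhood of
\(p\) in \(\partial\Omega\). The Fredholm alternative imposes only finitely
many conditions on boundary data. Hence there is a solution \(u_1\) for \(m_1\)
in \(\Omega\) whose tangential electric trace is nonzero and supported in
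\(N\). Let \(u_2\) be a solution for \(m_2\) with the same Cauchy data.

Both tangential traces of \(\Phi^*u_2-u_1\) vanish on \(\Gamma_0\). Its
extension by zero to \(W\) solves the homogeneous system for \(m_1\), so
\(\Phi^*u_2=u_1\) by Lemma \ref{lem:ucp}. Thus \(\Phi\) maps the common support
of the two electric traces onto itself, and \(\Phi(N)\) meets \(N\). Shrinking
\(N\) gives \(\Phi(p)=p\). Such points \(p\) are dense in \(\Gamma\).
\end{proof}

\subsection{Several flat faces}

As in \cite{Car}, faces with different normals give more information than a
single face. Two faces rule out the boundary degeneracy of example
\eqref{eq:example}.

\begin{corollary}
\label{cor:edge}
Let \(\Omega\) be a Lipschitz polyhedron, and let \(m_1,m_2\) be analytic near
\(\overline\Omega\). Suppose that \(\Gamma\) contains two nonparallel flat
patches whose closures share a point at which \(\eps_1\) is not a multiple of
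\(\mu_1\). Then \eqref{eq:data} implies \(m_2=\Phi_*m_1\), with \(\Phi\) as in
Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Suppose that \(m_1\) were axial on both patches for their respective conormals.
By continuity, \eqref{eq:axial} would hold at the common point for two
independent conormals. A combination of two rank-one matrices is singular, so
the two values of \(\tau\) agree. Both values of \(\tau'\) then vanish, contrary
to the hypothesis. There are no interfaces, so case (b) applies.
\end{proof}

For piecewise constant media on a known partition, three faces also remove the
gauge, whether or not they are exceptional.

\begin{corollary}
\label{cor:three}
Let a Lipschitz polyhedron \(\Omega\) be partitioned into connected polyhedral
cells \(D_1,\ldots,D_M\), on each of which \(m_1\) and \(m_2\) are constant.
Suppose that each \(\partial D_r\) contains three pairwise nonparallel flat
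patches, each of which lies in \(\Gamma\) or is shared with an earlier cell.
Then \eqref{eq:data} implies \(m_1=m_2\).
\end{corollary}

\begin{proof}
Assume that the media agree on the cells before \(D_r\), and consider one of
the three patches of \(D_r\). It either lies in \(\Gamma\) or is joined to
\(\Gamma\) by a chain of earlier cells that share faces. Attach the cap at the
patch, or at the end of this chain. The identity on the cap and the chain is a
match. By Proposition \ref{prop:inner} and the first assertion of Theorem
\ref{thm:face}, the Schur forms of the two media, in their normal charts, agree
on an open part of the patch.

For \(A=\eps\) or \(A=\mu\), we have
\[
  S(A)(\xi,\xi)=(\adj A)\bigl(e_3\times(\xi,0),\,e_3\times(\xi,0)\bigr).
\]
Since \(\adj A\) transforms as a metric and the two charts agree on the patch,
\(\adj A_1-\adj A_2\) vanishes on its tangent plane in the original
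coordinates. This quadratic form is thus divisible by three distinct linear
forms, and must be zero. Hence \(A_1=\pm A_2\) in \(D_r\), and positivity of
the real parts gives \(A_1=A_2\).
\end{proof}

\appendix

\section{Details of the radial example}
\label{app:example}

The example uses the classical separation into transverse electric and
transverse magnetic modes. A different Liouville transformation reduces each
family to the equation for the vacuum.

\begin{proposition}
Let \(\omega\) be nonresonant for the vacuum in the unit ball. Let \(f\) be
real, smooth, even and sufficiently close to \(1\) in \(C^2([-1,1])\), with
\(f(1)=1\) and \(f'(1)=0\). Then \eqref{eq:example-phase}--\eqref{eq:example}
define a smooth medium, which is analytic if \(f\) is. At frequency \(\omega\),
it has the same Cauchy data on the sphere as the vacuum. Unless \(f\equiv1\),
it is not a push-forward of the vacuum.
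\end{proposition}

\begin{proof}
Put \(w=Re^{i\omega s}=(f+if'/\omega)e^{i\omega r}\). Differentiation gives
\begin{equation}
  \frac{w'}{\eps_{\mathrm{tan}}}=\frac{i\omega}{f}e^{i\omega r},\qquad
  \Bigl(\frac{w'}{\eps_{\mathrm{tan}}}\Bigr)'+\frac{\omega^2}{f^2}w=0.
  \label{eq:w}
\end{equation}
The imaginary and real parts of \(w'/w\) then give
\begin{equation}
  s'=\frac{\eps_{\mathrm{tan}}}{R^2},\qquad
  R'=\frac{\eps_{\mathrm{tan}}f'}{fR}.
  \label{eq:sR}
\end{equation}
The function \(s\) is odd. So \(\eps_{\mathrm{tan}}\) and
\(\eps_{\mathrm{rad}}\) are positive even functions, and they agree at \(r=0\)
by \eqref{eq:sR}. Hence
\(\eps=\eps_{\mathrm{tan}}I+r^{-2}(\eps_{\mathrm{rad}}-\eps_{\mathrm{tan}})xx^T\)
has the asserted regularity.

Let \(Y\) be a spherical harmonic of degree \(\ell\ge1\). Put
\(\Lambda=\ell(\ell+1)\) and \(V=(x/r)\times\nabla_{S^2}Y\). In vector
spherical harmonics, \eqref{eq:maxwell} splits into modes with
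\(E=r^{-1}u(r)V\) and modes with \(H=r^{-1}v(r)V\). The components of degree
zero vanish. The radial equations are
\begin{align}
  (f^2u')'+\Bigl(\omega^2\eps_{\mathrm{tan}}-\frac{\Lambda f^2}{r^2}\Bigr)u&=0,
  \label{eq:TE}\\
  \Bigl(\frac{v'}{\eps_{\mathrm{tan}}}\Bigr)'
  +\Bigl(\frac{\omega^2}{f^2}-\frac{\Lambda}{r^2\eps_{\mathrm{rad}}}\Bigr)v&=0.
  \label{eq:TM}
\end{align}
Up to factors independent of the medium, the tangential traces of these modes
are \((u,f^2u')\) and \((v,v'/\eps_{\mathrm{tan}})\) at \(r=1\).

The substitution \(u=y(r)/f\) turns \eqref{eq:TE} into the vacuum equation
\begin{equation}
  y''(r)+(\omega^2-\Lambda/r^2)\,y(r)=0.
  \label{eq:vacuum}
\end{equation}
In \eqref{eq:TM}, substitute \(v=R\,y(s)\). The terms without \(\Lambda\)
become a second-order operator in \(y\), with leading coefficient
\(\eps_{\mathrm{tan}}/R^3\). By \eqref{eq:w} and its conjugate, this operator
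annihilates \(e^{\pm i\omega s}\). It therefore equals
\(\eps_{\mathrm{tan}}R^{-3}(y''+\omega^2y)\). The remaining term is
\(-\eps_{\mathrm{tan}}R^{-3}\Lambda y/s^2\). Thus \eqref{eq:TM} also becomes
\eqref{eq:vacuum}, in the variable \(s\).

In both cases, square integrability of the fields at the origin selects the
multiples of \(y(r)=rj_\ell(\omega r)\), where \(j_\ell\) is the spherical
Bessel function. At \(r=1\) we have \(f=R=s=1\), \(f'=R'=0\) and
\(s'=\eps_{\mathrm{tan}}\). Both pairs of traces therefore equal
\((y(1),y'(1))\), as they do in the vacuum. It follows that \(\omega\) is not
resonant for the new medium. The two admittance maps agree in every spherical
harmonic component, so they are equal.

Finally, a push-forward of the vacuum satisfies \(\eps=\mu\). For
\eqref{eq:example}, this would give \(f''=\omega^2(f^{-3}-f)\). Together with
\(f(1)=1\) and \(f'(1)=0\), this equation forces \(f\equiv1\).
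\end{proof}

\end{document}
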